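\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbb G}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\oo}{{\bar 0}}
\newcommand{\one}{{\bar 1}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
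\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[A Soergel theorem in super category $\mathcal O$]{A Soergel theorem for blocks of atypicality one in category $\mathcal O$ for basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a block of atypicality one in the BGG category $\OO$ for a basic Lie superalgebra is determined up to equivalence by its linkage graph. This covers every atypical block, integral or not, of the exceptional Lie superalgebras. The Verma flags and the endomorphism algebra of the projective tilting modules in such a block are computed. As an application, the principal block of $\D$ is shown to be independent of $\zeta$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

By a theorem of Soergel \cite{So90}, a block of the BGG category $\OO$ for a semisimple Lie algebra depends only on its integral Weyl group and the stabilizer of a dominant weight. The proof has two parts. The \emph{Endomorphismensatz} describes the endomorphism algebra of the projective tilting module, and the \emph{Struktursatz} recovers the block from modules over this algebra.

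For basic Lie superalgebras the known results are more limited. Strongly typical blocks are equivalent to blocks of the even subalgebra \cite{Go02}. Non-integral blocks of $\gl(m|n)$ reduce to integral ones \cite{CMW13}, and some non-integral blocks of $\D$ and $G(3)$ reduce to blocks of smaller algebras \cite{CCL1,CCL2}. Double centralizer properties were established in \cite{MM12,BLW17}, and for $\gl(m|n)$ the relevant endomorphism algebras are governed by cyclotomic quiver Hecke algebras \cite{BLW17}. Brundan and Goodwin \cite{BG19} computed the Cartan matrices of these algebras for $\gl(m|n)$, and asked for a super analogue of the Endomorphismensatz.

\subsection{}

In this paper we extend Soergel's theory to the blocks of atypicality one, for all basic Lie superalgebras and all complex highest weights. The $\rho$-shifted highest weights in a block form the vertex set $\La$ of an oriented graph, whose edges record the terms of the Jantzen sum formula. Each edge is labeled by the line through a root; see \S\ref{ss:graph}.

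\begin{thm}\label{thm:main}
Let $\OO_\La$ and $\OO_{\La'}$ be blocks of atypicality one for basic Lie superalgebras $\g$ and $\g'$. An isomorphism of linkage graphs $\La\cong\La'$, $\la\mapsto\la'$, lifts to an equivalence $\OO_\La\simeq\OO_{\La'}$ which sends the Verma module $M_\la$ to $M_{\la'}$ for all $\la$.
\end{thm}

The exceptional Lie superalgebras have defect one, so the theorem applies to all their atypical blocks. It produces equivalences between blocks of Lie superalgebras of different types, neither of which is a Levi subalgebra of the other.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item The principal block of $\D$ is equivalent to that of $\osp(4|2)$, for every $\zeta\ne0,-1$.
\item An atypical block of $\D$ with exactly two integral positive even roots is equivalent to an integral block of $\gl(2|2)$.
\item For odd $k>0$, the non-integral block of $F(3|1)$ containing the $\rho$-shifted weight $\frac k2(\ep_1-\ep_2)$ is equivalent to the integral block of $\osp(4|4)$ containing $k\delta_2$.
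\item Exchanging the $\ep$- and $\delta$-coordinates of $\rho$-shifted weights matches blocks of atypicality one with equivalent blocks, for each of the following pairs:
\begin{itemize}
\item $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$, with coordinates in $\hf+\Z$;
\item $\osp(2m+1|2n)$ and $\osp(2n|2m)$, with coordinates in $\Z$;
\item $\osp(2m|2n)$ and $\osp(2n|2m)$, with coordinates in $\hf+\Z$.
\end{itemize}
\end{enumerate}
\end{cor}

\subsection{}

The first step is a Struktursatz, valid in any atypicality (Theorem~\ref{thm:struktur}). It describes the deformed modules with a Verma flag in terms of the endomorphism algebra $B$ of the projective tilting modules. The method of deformation and localization at height one primes is due to Soergel, Andersen--Jantzen--Soergel and Fiebig \cite{So90,AJS94,Fi03,Fi08}, and our argument is close in spirit to Rouquier's treatment of highest weight covers \cite{Ro08}.

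\subsection{}

The second step is to find the Verma flags of the projective tilting modules (Theorem~\ref{thm:flags}). Here we use the idea by which Cheng and Wang determined tilting characters for $G(3)$ \cite{CW18}; see also \cite{CW17}. Translation from a typical block bounds a Verma flag from above, while the Jantzen sum formula bounds it from below. In \cite{CW18} the translations near the walls are found case by case with a computer. We need translation functors only far away from the walls, where a uniform choice exists. We then reach the remaining weights by an induction which keeps track of restrictions to the even subalgebra.

\subsection{}

The third step is the Endomorphismensatz (Theorems~\ref{thm:End1} and \ref{thm:End2}). The algebra $B$ is glued from algebras of congruences on Weyl group orbits. In some blocks, including the principal block of $\D$, one projective tilting module has Verma multiplicity two. Its endomorphism algebra involves the Clifford algebra of a binary quadratic form, and the main point is to show that this algebra carries no hidden parameter.

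We do not determine $B$ in atypicality two or more. In that case Proposition~\ref{prop:criterion} only reduces the equivalence problem to a comparison of the algebras $B$.

\subsection{}

Section~\ref{sec:deform} draws the local consequences of the Jantzen sum formula, and Section~\ref{sec:struktur} proves the Struktursatz. The Verma flags are obtained in Section~\ref{sec:flags}. The algebra $B$ is computed in Sections~\ref{sec:End1} and \ref{sec:End2}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:equiv}.

\section{Deformed blocks and the Jantzen sum formula}\label{sec:deform}

\subsection{The linkage graph}\label{ss:graph}

Let $\g$ be one of $\gl(m|n)$, $\osp(m|2n)$, $\D$, $G(3)$, $F(3|1)$. Fix a Cartan subalgebra $\h$, an invariant form $(\cdot,\cdot)$ and a positive system $\Phi^+=\Phi^+_\oo\cup\Phi^+_\one$ with Weyl vector $\rho$. We allow arbitrary complex weights in $\OO$, and ignore parity shifts as usual. Let $M_\la$ and $L_\la$ be the Verma module and the simple module of highest weight $\la-\rho$.

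An even root $\al$ is \emph{integral} for $\la$ if $\langle\la-\rho,\al^\vee\rangle\in\Z$. This means that $\langle\la,\al^\vee\rangle\in\hf+\Z$ if $\al/2$ is a root, and that $\langle\la,\al^\vee\rangle\in\Z$ otherwise. We make $\h^*$ into an oriented graph with two kinds of edges:
\begin{itemize}
\item a \emph{reflection edge} $\la\to s_\al\la$ with label $\C\al$, if $\al\in\Phi^+_\oo$ is integral for $\la$ and $\langle\la,\al^\vee\rangle>0$;
\item an \emph{isotropic edge} $\la\to\la-\beta$ with label $\C\beta$, if $\beta\in\Phi^+_\one$ is isotropic and $(\la,\beta)=0$.
\end{itemize}
Write $\la\ge\mu$ if there is an oriented path from $\la$ to $\mu$. By the Jantzen sum formula \cite{Go04}, \cite[Chapter 10]{Mu12}, the multiplicity $[M_\la:L_\mu]$ is nonzero if $\la\to\mu$, and is zero unless $\la\ge\mu$. So the blocks $\OO_\La$ of $\OO$ correspond to the connected components $\La$, which we call \emph{linkage graphs}.

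The integral roots are the same for all $\la\in\La$. Let $W$ be the group generated by the corresponding reflections. Its orbits on $\La$ are the components for the reflection edges. The \emph{atypicality} of $\La$ is the maximal number of linearly independent, mutually orthogonal isotropic roots orthogonal to $\la\in\La$; it does not depend on $\la$. A change of $\Phi^+$ which keeps $\Phi^+_\oo$ changes neither $\OO_\La$, nor the characters $\ch M_\la$, nor the underlying unoriented graph.

An \emph{isomorphism} $\La\cong\La'$ consists of an isomorphism of oriented graphs preserving the two kinds of edges, together with a linear isomorphism between the spans of the labels which takes the label of each edge to the label of its image.

\subsection{Deformations}

Let $R$ be the completed symmetric algebra of a finite-dimensional space containing $\h^*$, and let $K$ be its fraction field. Every root is a prime element of $R$. Let $\tau$ be the $R$-valued weight with $(\nu,\tau)=\nu$ for $\nu\in\h^*$. Let $\Delta_\la\subset\nabla_\la$ be the deformed Verma and dual Verma modules of highest weight $\la-\rho+\tau$.

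We use the standard properties of the deformed category $\OO$, over $R$ and over its localizations. They are proved in \cite{So90,Fi03} for Lie algebras. The same proofs apply to $\g$, with projective modules obtained by induction from $\g_\oo$; cf.\ \cite{Br04}.
\begin{itemize}
\item Each $\Delta_\la$ has a projective cover $P_\la$ with local endomorphism ring. It has a finite Verma flag whose multiplicities obey BGG reciprocity. Over $R$ this reads $(P_\la:\Delta_\mu)=[M_\mu:L_\la]$.
\item The functor $\Hom(P_\la,-)$ commutes with base change. It takes modules with a Verma flag to free modules of finite rank.
\item We have $\Hom(\Delta_\la,\nabla_\mu)=0$ for $\la\neq\mu$, and $\Ext^1(\Delta_\la,\nabla_\mu)=0$ for all $\la,\mu$. Also $\Ext^1(\Delta_\la,\Delta_\mu)=0$ unless $\mu>\la$.
\end{itemize}
We identify deformed modules with modules over the locally unital algebra $A=\bigoplus_{\la,\mu\in\La}\Hom(P_\la,P_\mu)$. Then $\OO_\La$ is the category of finite-dimensional modules over $A\otimes_R\C$.

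Over $K$ the category is semisimple, with pairwise non-isomorphic simple objects $\Delta_\la\otimes K$. Hence a module with a Verma flag has a \emph{support} in $\La$, and a morphism $z$ between two such modules has a \emph{component} $z_\la$ at each vertex $\la$. Throughout, $\p$ denotes a height one prime of $R$, with residue field $k_\p$. We often use that a free $R$-module, or a submodule of it defined by congruences modulo such primes, is the intersection of its localizations at all $\p$.

\subsection{Localization at a height one prime}

A \emph{$\p$-edge} is an edge whose label lies in $\p$. A component of the graph formed by the $\p$-edges is a point, a single reflection edge, or an infinite \emph{string} $\la+\Z\beta$. Denote by $P^\p_\la$ and $L^\p_\la$ the indecomposable projective and the simple modules over $R_\p$. For a $\p$-edge $e\colon\la\to\mu$ we set $P_e=P^\p_\mu$ and $L_e=L^\p_\mu$.

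\begin{lem}\label{lem:local}
The following statements hold over $R_\p$.
\begin{enumerate}
\item If no $\p$-edge starts at $\la$, then $\Delta_\la\otimes k_\p$ is simple. If $e\colon\la\to\mu$ is a $\p$-edge, then $\Delta_\la\otimes k_\p$ has the two composition factors $L^\p_\la$ and $L_e$, and $\nabla_\la/\Delta_\la\cong L_e$. On a string $\la+\Z\beta$, with $\beta$ positive, $\ch L^\p_\la=\ch M_\la/(1+e^{-\beta})$.
\item If no $\p$-edge ends at $\mu$, then $P^\p_\mu=\Delta_\mu$. For a $\p$-edge $e\colon\la\to\mu$, the module $P_e$ has a Verma flag with sections $\Delta_\la,\Delta_\mu$, and
\[
\End(P_e)=\{(z_\la,z_\mu)\in R_\p^2\mid z_\la\equiv z_\mu \bmod \p\}.
\]
\item Let $e\colon\nu\to\la$ and $e'\colon\la\to\mu$ be consecutive edges of a string. Then $\Hom(P_e,P_{e'})$ and $\Hom(P_{e'},P_e)$ are free of rank one. The $\la$-component of the product of two generators generates $\p R_\p$.
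\end{enumerate}
\end{lem}

\begin{proof}
(1). Consider the Jantzen filtration of $\Delta_\la\otimes k_\p$. By the Shapovalov determinant formula \cite{Go04,Mu12}, the sum of the characters of its proper terms is zero if no $\p$-edge starts at $\la$. It is $\ch M_\mu$ for a reflection edge $\la\to\mu$, and it is $m_{\la-\beta}$ for an isotropic edge, where $m_\la=\ch M_\la/(1+e^{-\beta})$. This settles the first two cases.

On a string, the formula for $\la+\beta$ shows that $m_\la$ is a nonnegative combination of simple characters which involves $L^\p_\la$. The radical of $\Delta_\la\otimes k_\p$ has character $(m_\la-\ch L^\p_\la)+m_{\la-\beta}$, and by the sum formula this is at most $m_{\la-\beta}$. Hence $m_\la=\ch L^\p_\la$ and the second Jantzen term vanishes. Part (1) follows.

(2). The flags are given by BGG reciprocity. We have $\Ext^1(\Delta_\mu,\Delta_\la)\cong\Hom(\Delta_\mu,\nabla_\la/\Delta_\la)\cong k_\p$, and $P_e$ represents a nonzero class. The pair $(z_\la,z_\mu)$ comes from an endomorphism if and only if $z_\la$ and $z_\mu$ act equally on this class.

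(3). The module $\Hom(P_e,P_{e'})$ is generated by $P_e\twoheadrightarrow\Delta_\la\hookrightarrow P_{e'}$. We have $\Hom(P_{e'},P_e)\cong\Hom(P_{e'},\Delta_\la)$. Restriction to $\Delta_\la\subset P_{e'}$ identifies the latter with the kernel of $\End(\Delta_\la)\to\Ext^1(\Delta_\mu,\Delta_\la)=k_\p$.
\end{proof}

\subsection{Restriction to the even subalgebra}

Let $M^0_\nu$ be the Verma $\g_\oo$-module of highest weight $\nu-\rho_\oo$. For $M\in\OO_\La$ write $\ch M=\sum_\nu c_\nu\ch M^0_\nu$, and put
\[
r(M)=\sum_\nu c_\nu\,[W\nu],
\]
an element of the free abelian group on the $W$-orbits in $\h^*$. The coefficient of an orbit is the multiplicity in $M$ of the unique simple Verma $\g_\oo$-module belonging to that orbit. So $r$ is additive and has nonnegative coefficients, and $r(M)\neq0$ if and only if $M$ has maximal Gelfand--Kirillov dimension. In particular $r$ is nonzero on every nonzero submodule of a Verma module. Moreover, the condition $r(M)=0$ is preserved by tensoring with finite-dimensional modules.

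We define $r(L^\p_\la)$ by the same rule from its character. If $e$ is an isotropic edge with label $\C\beta$ and midpoint $\nu_e$, the PBW theorem and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:Le}
\ch L_e=\sum_{\sigma}\ch M^0_{\nu_e+\sigma},
\qquad
\sigma=\hf\sum_{\gamma\in\Phi^+_\one\setminus\{\pm\beta\}}\pm\gamma,
\end{equation}
where the sum is over all choices of signs. The same formula with $\la$ in place of $\nu_e$, and with no root omitted, gives $\ch M_\la$. Hence $r(M_\la)$ depends only on $W\la$, and $r(L_e)$ only on the $W$-orbit of $e$.

Let $\Pi=\{\pi\in\La\mid r(L_\pi)\ne0\}$. The modules $P_\pi\otimes\C$, for $\pi\in\Pi$, are the indecomposable projective tilting modules in $\OO_\La$ \cite{CCC21}; we use this fact only as terminology. Define
\[
B=\bigoplus_{\pi,\pi'\in\Pi}\Hom(P_\pi,P_{\pi'}),\qquad
\V=\bigoplus_{\pi\in\Pi}\Hom(P_\pi,-).
\]
Then $\V$ is an exact functor to $B$-modules, and it is an equivalence over $K$.

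\begin{lem}\label{lem:killed}
We have $\V L^\p_\la=0$ if and only if a reflection $\p$-edge starts at $\la$. For $\pi\in\Pi$, the multiplicity $(P_\pi:\Delta_\la)$ depends only on $W\la$.
\end{lem}

\begin{proof}
For $L=L^\p_\la$ we have $r(L)=\sum_{\pi\in\Pi}\dim\Hom(P_\pi,L)\,r(L_\pi)$, since this holds for Verma modules. So $\V L=0$ if and only if $r(L)=0$. By Lemma~\ref{lem:local} and \eqref{eq:Le}, this happens exactly when there is a reflection $\p$-edge $\la\to\mu$. In that case $0=\dim\Hom(P_\pi,L)=(P_\pi:\Delta_\la)-(P_\pi:\Delta_\mu)$.
\end{proof}

\section{The structure theorem for category $\OO$}\label{sec:struktur}

In this section the atypicality is arbitrary.

\subsection{Modules with a Verma flag}

Let $\G$ be the right adjoint of $\V$. Thus $\Hom(P_\la,R^i\G X)=\Ext^i_B(\V P_\la,X)$. In particular $\V\G X=X$ and $\V R^1\G X=0$.

\begin{lem}\label{lem:socle}
For any $R$-module $N$, no nonzero submodule of $\Delta_\la\otimes_RN$ is killed by $\V$.
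\end{lem}

\begin{proof}
The map $\Hom(P_\mu,\Delta_\la)\to\Hom_R(\V P_\mu,\V\Delta_\la)$ is a map between free $R$-modules of finite rank. It is injective modulo the maximal ideal, because $r$ is nonzero on nonzero submodules of $M_\la$. So it is split injective, and it stays injective after tensoring with $N$. Hence $\V$ kills no nonzero map $P_\mu\to\Delta_\la\otimes N$.
\end{proof}

A filtration $0=X_0\subset\dots\subset X_l$ whose sections are indexed by $\la_1,\dots,\la_l\in\La$ is \emph{ordered} if $\la_i\not<\la_j$ for all $i<j$. Every module with a Verma flag has an ordered one.

\begin{thm}\label{thm:struktur}
The functor $\V$ is fully faithful on modules with a Verma flag. If a $B$-module $X$ has an ordered filtration with sections $\V\Delta_{\la_i}$, then $\G$ takes it to a Verma flag of $\G X$ with sections $\Delta_{\la_i}$.
\end{thm}

\begin{proof}
Write $\Delta=\Delta_\la$. The module $\G\V\Delta$ is torsion free, and equals $\Delta\otimes K$ over $K$. Thus $\G\V\Delta/\Delta$ is a submodule of $\Delta\otimes(K/R)$ killed by $\V$, and it is zero by Lemma~\ref{lem:socle}. By induction $\G\V M=M$ for all $M$ with a Verma flag. This proves the first statement.

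Put $Y=R^1\G(\V\Delta)$, a torsion module. We claim that all its associated primes have height one. Otherwise some nonzero element of $Y$ is killed by a regular sequence $a,b\in R$. There is an exact sequence
\[
0\to\Delta/a\Delta\to\G\V(\Delta/a\Delta)\to\ker(a|_Y)\to0,
\]
and $b$ is injective on the middle term. By the snake lemma, $\ker(a|_Y)\cap\ker(b|_Y)$ embeds in $\Delta/(a,b)\Delta$. As $\V Y=0$, this contradicts Lemma~\ref{lem:socle}. So $Y$ embeds in $\prod_\p Y_\p$.

Next suppose that $\Hom(P^\p_\mu,Y_\p)=\Ext^1_{B_\p}(\V P^\p_\mu,\V\Delta_\la)$ is nonzero. Then $\V P^\p_\mu$ is not projective. By Lemmas~\ref{lem:local} and \ref{lem:killed}, a reflection $\p$-edge starts at $\mu$ and $P^\p_\mu=\Delta_\mu$. The vertex $\la$ must be an endpoint of this edge. It cannot be $\mu$, since a self-extension of $\V\Delta_\mu$ is a module over the quotient $R_\p$ of the algebra in Lemma~\ref{lem:local}(2), and so it splits. Thus the only possible composition factor of $Y_\p$ is $L^\p_\mu$, for a reflection edge $\mu\to\la$. This factor occurs in no Verma module other than $\Delta_\mu$. We conclude that $\Hom(M,Y)=0$ whenever $M$ has a Verma flag with no section $\Delta_\mu$, $\mu>\la$.

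Now let $X$ be as stated, with $\la_1=\la$. By induction, $M=\G(X/X_1)$ has the required flag. The connecting map in $0\to\Delta_\la\to\G X\to M\to Y$ is zero by the previous paragraph. The second statement follows.
\end{proof}

\subsection{A criterion for equivalence}

Suppose that $\La\cong\La'$. We identify the two graphs, and choose one ring $R$ for both so that corresponding labels coincide. We mark the objects attached to $\La'$ with a prime.

\begin{prop}\label{prop:criterion}
Suppose that there is an $R$-algebra isomorphism $B\cong B'$ which matches $\V\Delta_\la\otimes K$ with $\V'\Delta'_\la\otimes K$ for every $\la$. Then there is an equivalence $\OO_\La\simeq\OO_{\La'}$ which matches the Verma modules.
\end{prop}

\begin{proof}
We first show that $\V\Delta_\la\cong\V'\Delta'_\la$. Both are $R$-free lattices in the same simple $B\otimes K$-module. Since $R$ is factorial, it suffices to show that they agree up to a scalar at each $\p$.

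If a reflection $\p$-edge starts at $\la$, then $\V\Delta_\la\otimes k_\p$ is simple, so all $B_\p$-lattices in this module are proportional. Otherwise $\V P^\p_\la$ is an indecomposable projective $B_\p$-module, and $\V\Delta_\la$ is its image at the vertex $\la$. By Lemmas~\ref{lem:local} and \ref{lem:killed}, the indecomposable projective $B_\p$-modules are distinguished by their supports, and the support of $\V P^\p_\la$ is determined by the oriented graph. So the two lattices agree in this case too.

By Theorem~\ref{thm:struktur}, $\Theta=\G'\V$ is now an equivalence between the categories of modules with a Verma flag. Both $\Theta$ and its inverse take ordered Verma flags to Verma flags. In particular $\Theta P_\la$ maps onto $\Delta'_\la$, so there is a map $P'_\la\to\Theta P_\la$ over $\Delta'_\la$. By symmetry there is a map $\Theta P_\la\to P'_\la$ over $\Delta'_\la$. Both composites are invertible, as the endomorphism rings are local. Hence $\Theta P_\la\cong P'_\la$, and $A\cong A'$ compatibly with the Verma modules. It remains to tensor with $\C$.
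\end{proof}

\section{Verma flags of projective tilting modules}\label{sec:flags}

From now on $\La$ has atypicality one.

\subsection{The shape of the linkage graph}

Fix $\la_0\in\La$ and an isotropic root $\beta$ orthogonal to it. Put $\la_x=\la_0+x\beta$ and $O_x=W\la_x$, for $x\in\Z$.

\begin{lem}\label{lem:shape}
For $\la\in\La$, the stabilizer $W_\la$ is transitive on the isotropic roots orthogonal to $\la$, taken up to sign. We have $\La=\bigcup_xO_x$, and every isotropic edge is $W$-conjugate to an edge $\{\la_x,\la_{x+1}\}$. After a shift of $\la_0$ along the string, one of the following holds:
\begin{itemize}
\item[(I)] the orbits $O_x$ are distinct;
\item[(II)] the only coincidences are $O_x=O_{1-x}$;
\item[(III)] the only coincidences are $O_x=O_{-x}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma\neq\pm\gamma'$ be isotropic roots orthogonal to $\la$. Then $(\gamma,\gamma')\ne0$, so after a change of sign $\al=\gamma+\gamma'$ is an even root. We have $s_\al\la=\la$ and $s_\al\gamma=-\gamma'$. If $\al/2$ is not a root, then $\al$ is integral. If $\al/2$ is a root, then $\g$ is $\osp(2m+1|2n)$ or $G(3)$. In that case $\hf(\gamma-\gamma')$ is an integral even root orthogonal to $\la$, whose reflection exchanges $\gamma$ and $\gamma'$. This proves the first statement, and the second follows from it.

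If $w\la_x=\la_{x'}$, we may therefore assume that $w\beta=\pm\beta$. Such elements $w$ act on the string through a finite group of isometries of $\Z$. This group is trivial or is generated by one reflection.
\end{proof}

We call the $W$-orbit $y$ of an unoriented isotropic edge its \emph{type}. The orbits $O_x$ and the types form the vertices and the edges of a line in Case (I), of a half-line with a loop at its end in Case (II), and of a half-line in Case (III). All of this is determined by the linkage graph.

\subsection{The Verma flags}

For an orbit $O$ we write $\Delta^O=\sum_{\la\in O}\Delta_\la$, and we record a Verma flag as the sum of its sections.

\begin{thm}\label{thm:flags}
The modules $P_\pi$, for $\pi\in\Pi$, are in bijection with the types. Write $P_y$ for the module attached to $y$. For an isotropic $\p$-edge $e$, the multiplicity of $P_e$ as a summand of $P_y\otimes R_\p$ is $1$ if $e$ has type $y$, and $0$ otherwise. If $y$ joins $O_x$ and $O_{x+1}$, then
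\[
P_y=\begin{cases}
\Delta^{O_1}&\text{in Case (II), if $y$ is the loop},\\
2\Delta^{O_0}+\Delta^{O_1}&\text{in Case (III), if $y$ joins $O_0$ and $O_1$},\\
\Delta^{O_x}+\Delta^{O_{x+1}}&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
For $\pi\in\Pi$, let $n_\pi(e)=\dim\Hom(P_\pi,L_e)$, which is the multiplicity of $P_e$ in $P_\pi\otimes R_\p$. If $e,e'$ are the two edges of a string at $\la$, then by Lemma~\ref{lem:local}
\begin{equation}\label{eq:n}
(P_\pi:\Delta_\la)=n_\pi(e)+n_\pi(e').
\end{equation}
The left side is $W$-invariant by Lemma~\ref{lem:killed}. Since $n_\pi$ has finite support, it is determined along each string by \eqref{eq:n}. Hence $n_\pi(e)=n_\pi(y)$ depends only on the type $y$ of $e$, and
\begin{equation}\label{eq:r}
r(L_e)=\sum_{\pi\in\Pi}n_\pi(y)\,r(L_\pi).
\end{equation}
We must show that the matrix $(n_\pi(y))$ is a permutation matrix; the flags then follow from \eqref{eq:n}.

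This assertion does not depend on the choice of positive odd roots. So we may take a distinguished positive system. There is then a linear function $c$ on $\h^*$ which equals $1$ on $\Phi^+_\one$ and takes the values $0$ or $2$ on $\Phi^+_\oo$. Call $\operatorname{Re}c(\nu)$ the \emph{level} of $\nu$. It drops by a nonnegative integer along each edge, and by $1$ along an isotropic edge. The level of an orbit is the least level of its elements. Let $\ell(y)$ be the least level of an endpoint of an edge of type $y$.

\smallskip
\emph{Step 1: the lower bound.} Let $\pi\in\Pi$. Every $\la$ in the support of $P_\pi$ satisfies $\la\ge\pi$. So its level is at least that of $\pi$, with equality only if $\la\in W\pi$. Since $(P_\pi:\Delta_\pi)=1$, equation \eqref{eq:n} gives $n_\pi=1$ on each isotropic edge ending at $\pi$, and $n_\pi=0$ on each one starting at $\pi$. By Lemma~\ref{lem:shape} the former edges have a single type $y(\pi)$. Both endpoints of an edge with $n_\pi>0$ lie in the support of $P_\pi$. It follows that $\ell(y(\pi))$ is the level of $\pi$, and that
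\begin{equation}\label{eq:tri}
n_\pi(y(\pi))=1,\qquad n_\pi(y)>0\ \text{ and }\ y\neq y(\pi)\ \Longrightarrow\ \ell(y)>\ell(y(\pi)).
\end{equation}
If $y(\pi)=y(\pi')$, then each of $\pi,\pi'$ lies in the support of the other's projective cover. So $\pi\mapsto y(\pi)$ is injective.

\smallskip
\emph{Step 2: translation far from the walls.} We choose a finite-dimensional module $E$ and a weight $\eta_0$ such that $(\eta_0,\beta)\ne0$, and the weights $\eta$ of $E$ with $(\eta_0+\eta,\beta)=0$ are exactly $-\eta_0$ and $\beta-\eta_0$.

If $\g$ is of type $\gl$ or $\osp$, let $E$ be the sum of the natural module and its dual, and let $\eta_0$ be the $\ep$-part of $\beta$.

Otherwise $\g$ is exceptional and not isomorphic to $\osp(4|2)$. Write $\g_\oo=\mathfrak{sl}_2\oplus\mathfrak k$ and $\beta=\delta+\omega$, where $2\delta$ is a root of $\mathfrak{sl}_2$ and $\omega$ is a weight for $\mathfrak k$. Take $E=\g$ and $\eta_0=2\delta$. Normalize $(\omega,\omega)=-(\delta,\delta)=1$. For $\eta=j\delta+\eta'$ our equation reads $(\eta',\omega)=j+2$. For $G(3)$ and $F(3|1)$ we have $(\eta',\omega)\le\frac32$ if $j=0$. If $j=\pm1$ we have $(\eta',\omega)\le1$, with equality only for $\eta'=\omega$. So the solutions are $-2\delta$ and $\omega-\delta$. For $\D$ we have $\omega=\ep_1+\ep_2$. Further solutions occur only if $\{(\ep_1,\ep_1),(\ep_2,\ep_2)\}=\{-1,2\}$, which is the excluded case $\osp(4|2)$.

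Let $|x|$ be large and put $\nu=\la_x+\eta_0$. Then $\nu$ is typical. Indeed, an isotropic root orthogonal to $\nu$ must be orthogonal to $\beta$ and different from $\pm\beta$. There is no such root in the exceptional cases. In the other cases it would be orthogonal to $\eta_0$, and hence to $\la_x$, which is impossible in atypicality one.

Suppose that $\nu+\eta=w\la_{x'}\in\La$ for a weight $\eta$ of $E$. As $|x|$ is large, this forces $w\beta=\pm\beta$. Hence $(\eta_0+\eta,\beta)=0$, and $\nu+\eta$ is $\la_x$ or $\la_{x+1}$.

The typical block $W\nu$ contains a simple module with $r\ne0$. By Lemma~\ref{lem:killed}, its projective cover $Q$ has support $W\nu$. The component of $E\otimes Q$ in $\La$ is therefore a nonzero projective module with support in $O_x\cup O_{x+1}$. It has no nonzero map to a simple module with $r=0$, so any indecomposable summand is some $P_\pi$ with $\pi\in\Pi$. Then $n_\pi$ vanishes on all types except the one joining $O_x$ and $O_{x+1}$. Thus, for all but finitely many $y$, there is a $\pi$ such that $y(\pi)=y$ and $n_\pi$ is supported on $y$ alone.

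\smallskip
\emph{Step 3: induction on the level.} We claim that $n_\pi(y)>0$ implies $y(\pi)=y$. Suppose not. Then $\ell(y(\pi))<\ell(y)$ by \eqref{eq:tri}. If $\ell(y)$ is very negative, this contradicts Step 2 and the injectivity in Step 1. So we may assume by induction that the claim holds for $y(\pi)$.

Let $e$ have type $y$, and let $e'$ have type $y(\pi)$. By \eqref{eq:r}, \eqref{eq:tri} and the injectivity, $r(L_{e'})=r(L_\pi)$. So every orbit occurring in $r(L_{e'})$ occurs in $r(L_e)$. On the other hand, by \eqref{eq:Le} the least level of an orbit in $r(L_e)$ is
\[
\ell(y)+1-\hf|\Phi^+_\one|,
\]
and the same formula holds for $e'$ with $\ell(y(\pi))$ in place of $\ell(y)$. This is a contradiction, and the claim is proved.

Finally $r(L_e)\ne0$ for all $e$, so $\pi\mapsto y(\pi)$ is surjective by \eqref{eq:r}.
\end{proof}

For the integral blocks of $G(3)$, Theorem~\ref{thm:flags} recovers the Verma flags of the projective tilting modules found in \cite{CW18}.

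\section{Endomorphism algebras of projective tilting modules, I}\label{sec:End1}

For an orbit $O\subset\La$, let $Z_O$ be the algebra of all $z\in\prod_{\la\in O}R$ such that $z_\la\equiv z_\mu\bmod\al$ for every reflection edge $\la\to\mu$ with label $\C\al$. It is a complete local ring. Let $D_\la\in R$ be the product of the positive isotropic roots orthogonal to $\la$, and put
\[
I_O=\{z\in Z_O\mid D_\la\text{ divides }z_\la\text{ for all }\la\in O\}.
\]
If $P_y$ is multiplicity free, define $Z_y$ in the same way as $Z_O$, using the support of $P_y$ and imposing the congruences along both the reflection edges and the edges of type $y$.

\begin{thm}\label{thm:End1}
Let $y\ne y'$ be types.
\begin{enumerate}
\item If $P_y$ is multiplicity free, then $\End(P_y)=Z_y$.
\item Suppose that $y$ and $y'$ meet at an orbit $O$. Then the components of $P_y\otimes K$ and $P_{y'}\otimes K$ at the vertices of $O$ can be identified in such a way that
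\[
\Hom(P_y,P_{y'})=Z_O,\qquad\Hom(P_{y'},P_y)=I_O.
\]
\item If $y$ and $y'$ do not meet, then $\Hom(P_y,P_{y'})=0$.
\end{enumerate}
Composition is given by componentwise multiplication.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:flags} and Lemma~\ref{lem:local}(2), a multiplicity free $P_y\otimes R_\p$ is a direct sum of modules with disjoint supports. These are the $P_e$ for the $\p$-edges $e$ occurring in the definition of $Z_y$, and the Verma modules at the remaining vertices. This proves (1) at each $\p$, and hence over $R$. Part (3) is clear.

(2). Put $X=\Hom(P_y,P_{y'})$ and $X'=\Hom(P_{y'},P_y)$. The two supports meet exactly in $O$, where both modules have multiplicity one. By Lemma~\ref{lem:local}, $X_\p$ and $X'_\p$ are free of rank one over $(Z_O)_\p$. The product of two generators has $\la$-component $D_\la$ up to a unit of $R_\p$, for every $\la\in O$.

Let $\mu$ be minimal in $O$. Choose a Verma flag of $P_{y'}$ in which $\Delta_\mu$ comes after the other sections indexed by $O$, and apply the exact functor $\Hom(P_y,-)$. We see that the $\mu$-components of the elements of $X$ form the module $\Hom(P_y,\Delta_\mu)\cong R$. Let $\phi\in X$ map to a generator, and choose $\psi\in X'$ in the same way. Then $z=\psi\phi$ lies in $Z_O$. We can write $z_\la=D_\la u_\la$ with $u_\la\in R$. The element $u_\mu$ is a unit, since it is one at every $\p$.

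For a reflection edge $\la\to s_\al\la$ we have $D_{s_\al\la}\equiv\pm D_\la\not\equiv0\bmod\al$. Hence $u_{s_\al\la}\equiv\pm u_\la\bmod\al$. As $O$ is connected, every $u_\la$ is a unit. Therefore $\phi$ and $\psi$ generate $X_\p$ and $X'_\p$ for all $\p$. So $X=Z_O\phi$, $X'=Z_O\psi$ and $I_O=Z_Oz$. We use $\phi$ to identify the components.
\end{proof}

At most two types meet at any orbit, so the identifications in Part (2) do not interfere with each other. Thus Theorem~\ref{thm:End1} describes $B$ completely in Cases (I) and (II).

\section{Endomorphism algebras of projective tilting modules, II}\label{sec:End2}

In this section we are in Case (III). It remains to determine $H=\End(P_y)$, where $y$ joins $O_0$ and $O_1$. Write $Z_0=Z_{O_0}$ and $Z_1=Z_{O_1}$.

By a \emph{pair} we mean $(\la,\gamma)$, where $\la\in O_0$ and $\gamma$ is an isotropic root, of either sign, orthogonal to $\la$. The group $W$ is transitive on pairs. Let $N$ be the group of all $w\in W_{\la_0}$ with $w\beta=\pm\beta$, and write $w\beta=\sgn(w)\beta$. The character $\sgn$ is nontrivial.

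\subsection{The local structure}\label{ss:H}

By Theorem~\ref{thm:flags}, $H$ is a subalgebra of $Z_1\times\prod_{\la\in O_0}\mathrm{Mat}_2(K)$. Let $H^0$ be the intersection over all $\p$ of the images of $H_\p$ in the second factor. We read off the following from Lemma~\ref{lem:local}.

If $\p$ contains no isotropic label, then $H^0_\p\cong\mathrm{Mat}_2((Z_0)_\p)$. If $\p=(\gamma)$ with $\gamma$ isotropic, then $H^0_\p$ is a product over $\la\in O_0$. Its factor at $\la$ is $\mathrm{Mat}_2(R_\p)$ if $(\la,\gamma)\neq0$. Otherwise it is the algebra of matrices which are triangular modulo $\p$, and the two diagonal entries modulo $\p$ belong to the two edges $\{\la,\la\pm\gamma\}$. Denote by $\chi_{\la,\gamma}\colon H^0\to k_\p$ the entry belonging to $\{\la,\la+\gamma\}$.

Thus $H^0$ is a $Z_0$-algebra, the trace takes values in $Z_0$, and
\begin{equation}\label{eq:H}
H=\{(z,a)\in Z_1\times H^0\mid z_{\la+\gamma}\equiv\chi_{\la,\gamma}(a)\bmod\gamma\ \text{ for all pairs }(\la,\gamma)\}.
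\end{equation}
For $z\in Z_1$ define a function $\partial z$ on pairs by
\[
\partial z(\la,\gamma)=\hf(z_{\la+\gamma}-z_{\la-\gamma})\in R/(\gamma).
\]
For $(z,a)\in H$, this is the value of $\chi_{\la,\gamma}$ on the traceless part of $a$. Let $\partial H$ be the set of the $\partial z$ with $(z,a)\in H$.

\subsection{Existence of endomorphisms}

Let $U$ be the space of polynomial functions $u$ on the hyperplane $\beta^\perp\subset\h^*$ such that $u(wv)=\sgn(w)u(v)$ for all $w\in N$. Each $u\in U$ defines a function $[u]$ on pairs by $[u](w\la_0,w\beta)=u(w^{-1}\tau)\bmod w\beta$, for $w\in W$.

\begin{prop}\label{prop:exist}
We have $\partial H=\partial Z_1$, and this $R$-module is spanned by the $[u]$, for $u\in U$.
\end{prop}

\begin{proof}
By the deformed Endomorphismensatz for Lie algebras \cite{So90,Fi03}, $Z_1$ is spanned over $R$ by the elements $z_{w\la_1}=F(w^{-1}\tau)$, where $F\in\C[\h^*]^{W_{\la_1}}$. For such $z$ we have $\partial z=[u]$ for some $u\in U$. So it suffices to prove that $[u]\in\partial H$ for all $u\in U$.

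Let $F\in\C[\h^*]^W$. By \cite[Theorem 3.6]{Fi03}, on the deformed blocks of $\g_\oo$ with integral Weyl group $W$ there is a natural endomorphism of the identity functor which acts by $F(\nu+\tau)$ on the deformation of $M^0_\nu$. Let $Q^0$ be the sum of the deformed projective covers of the simple Verma $\g_\oo$-modules in the orbits that occur in $r(L_e)$, for $e$ of type $y$. Let $Q$ be the component in $\La$ of the module induced from $Q^0$. Then $Q$ is a finite direct sum of modules $P_{y'}$, and $F$ acts on it. Let $a_F\in H$ be the sum of the diagonal entries of this endomorphism on the summands $P_y$.

Let $e$ have type $y$. The space $\Hom(P_{y'},L_e)$ is a line for $y'=y$, and is zero otherwise. Hence $a_F$ acts on this line by the trace of $F$ on $\Hom(Q,L_e)=\Hom_{\g_\oo}(Q^0,L_e)$. By \eqref{eq:Le} this trace is $\sum_\sigma F(\nu_e+\sigma+\tau)$. The scalar in question is also the component of $a_F$ at the endpoint of $e$ in $O_1$, modulo the label. Therefore $[u_F]\in\partial H$, where
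\[
u_F(v)=\hf\sum_\sigma\big(F(\la_0+\hf\beta+\sigma+v)-F(\la_0-\hf\beta+\sigma+v)\big).
\]
As a submodule of a finitely generated $R$-module, $\partial H$ is closed in the adic topology. So it remains to show that the $u_F$ are dense in $U$ for the topology given by the order of vanishing at $0$.

Suppose not. Then there is a nonzero $p\in S(\beta^\perp)$, with $wp=\sgn(w)p$ for $w\in N$, such that the differential operator defined by $p$ kills every $u_F$ at $0$. Regard $p$ as a polynomial function of $\xi\in\h$. We apply this to the homogeneous components of $F(v)=\sum_{w\in W}e^{\langle wv,\xi\rangle}$ and add up. After division by the $W$-invariant function $\prod_{\gamma\in\Phi^+_\one}\cosh\hf\langle\gamma,\xi\rangle$ we get
\[
\sum_{w\in W}e^{\langle w\la_0,\xi\rangle}\,(wp)(\xi)\,\tanh\hf\langle w\beta,\xi\rangle=0 .
\]
Take the residue along the hyperplane $\langle\beta,\xi\rangle=(2j+1)\pi\sqrt{-1}$, where $j\in\Z$. Only the terms with $w\beta=\pm\beta$ contribute. On this hyperplane, exponentials whose exponents differ modulo $\C\beta$ are linearly independent over the polynomials. So the contribution of those $w$ which preserve the line $\la_0+\C\beta$ vanishes by itself. These elements form a finite group containing the reflection of the line in $\la_0$. Hence they fix $\la_0$, and the group is $N$. Their contribution is a nonzero multiple of $e^{\langle\la_0,\xi\rangle}p(\xi)$. Thus $p$ vanishes on infinitely many parallel hyperplanes, which is a contradiction.
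\end{proof}

\subsection{A binary quadratic form}

\begin{lem}\label{lem:form}
There are $\psi_1,\psi_2\in\partial Z_1$ and a symmetric $2\times2$ matrix $G$ over the maximal ideal of $Z_0$ such that, for every pair $(\la,\gamma)$,
\begin{equation}\label{eq:G}
(G_{ij})_\la\equiv\psi_i(\la,\gamma)\,\psi_j(\la,\gamma)\bmod\gamma,
\qquad
(\det G)_\la\in R^\times D_\la.
\end{equation}
\end{lem}

\begin{proof}
The roots orthogonal to $\la_0$ form the root system of a Levi subalgebra. Exactly one of its components contains isotropic roots, and that component has defect one. The group $W_{\la_0}$ is generated by the reflections in the even roots $\al\perp\la_0$ such that $\al/2$ is not a root.

If the component is of type $\gl(k|1)$, $\osp(2|2k)$, $\osp(2k+1|2)$ or $G(3)$, then some $W_{\la_0}$-invariant linear function is nonzero on $\beta$. This is impossible in Case (III). Two possibilities remain. We identify $\h^*$ with the linear functions on $\h^*$ by means of the form.

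(a) The component is $\osp(2k|2)$ or $\osp(3|2k)$ with $k\ge2$, or it is $\D$ and we put $k=2$. In suitable coordinates its isotropic roots are $\pm x\pm y_i$, for $1\le i\le k$. The group $W_{\la_0}$ acts by the sign change of $x$ and by the Weyl group $D_k$ on the $y_i$. We may assume that $\beta=x-y_1$. Put
\[
u_1=x,\quad u_2=y_2\cdots y_k,\qquad
G=\begin{pmatrix}x^2&q\\ q&x^{-2}\big(q^2-\prod_i(y_i^2-x^2)\big)\end{pmatrix},\quad q=y_1\cdots y_k .
\]

(b) The component is $F(3|1)$. Its isotropic roots are $\pm x\pm y_1\pm y_2\pm y_3$, and $W_{\la_0}$ is of type $A_1\times B_3$. We may assume that $\beta=x+y_1+y_2+y_3$. Let
\[
q=x^4-2x^2\sum_iy_i^2+\sum_iy_i^4-2\sum_{i<j}y_i^2y_j^2.
\]
The product of the four roots $x\pm y_1\pm y_2\pm y_3$ with an even number of minus signs is $q+8xy_1y_2y_3$, and the product of the other four is $q-8xy_1y_2y_3$. Put
\[
u_1=x,\quad u_2=8y_1y_2y_3,\qquad
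G=\begin{pmatrix}x^2&-q\\-q&64y_1^2y_2^2y_3^2\end{pmatrix}.
\]

In both cases $u_1,u_2\in U$. The entries of $G$ are $W_{\la_0}$-invariant polynomials without constant term. Moreover $G_{ij}\equiv u_iu_j\bmod\beta$, and $\det G=\pm D_{\la_0}$. We take $\psi_i=[u_i]$, and regard $G$ as a matrix over $Z_0$ by giving it the value $G(w^{-1}\tau)$ at $w\la_0$.
\end{proof}

The conditions in Lemma~\ref{lem:form} refer only to the linkage graph.

\begin{thm}\label{thm:End2}
Let $\psi_1,\psi_2,G$ be any data as in Lemma~\ref{lem:form}. Then $H$ is given by \eqref{eq:H}, where $H^0$ is the Clifford algebra
\[
H^0=Z_0\langle t_1,t_2\rangle\big/\big(t_it_j+t_jt_i-2G_{ij}\big),
\qquad \chi_{\la,\gamma}(t_i)=\psi_i(\la,\gamma).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:exist} there are traceless elements $t_1,t_2\in H^0$ with $\chi_{\la,\gamma}(t_i)=\psi_i(\la,\gamma)$ for all pairs. Let $\tilde G_{ij}=\hf\tr(t_it_j)\in Z_0$. Then $\tilde G$ satisfies the congruences in \eqref{eq:G}, so the entries of $\tilde G-G$ lie in $I_{O_0}$. This ideal is generated by $\det G$. Since the entries of $G$ are non-units, $\tilde G$ also has entries in the maximal ideal, and $d=\det\tilde G$ is $\det G$ times a unit.

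Let $J$ be the adjugate of $\tilde G$. For a symmetric matrix $X$ over $Z_0$, replace the row $(t_1,t_2)$ by $(t_1,t_2)(1+JX)$. This does not change the values of the $\chi_{\la,\gamma}$, because $(\psi_1,\psi_2)J=0$ at every pair. It changes $\tilde G$ into $\tilde G+d(2X+XJX)$. As $J$ has entries in the maximal ideal of the complete local ring $Z_0$, the equation
\[
2X+XJX=(G-\tilde G)/d
\]
has a symmetric solution, obtained by iteration. So we may assume that $\tilde G=G$. Then $t_it_j+t_jt_i=2G_{ij}$, as the $t_i$ are traceless $2\times2$ matrices.

The discriminant of the trace form on $1,t_1,t_2,t_1t_2$ is a nonzero constant times $(\det G)^2$. By \S\ref{ss:H}, $H^0_\p$ is free of rank $4$ over $(Z_0)_\p$, and its discriminant has $\la$-component $D_\la^2$ up to a unit. So these four elements are a basis of $H^0_\p$ for every $\p$. Hence they are a basis of $H^0$ over $Z_0$.
\end{proof}

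\section{Equivalences of blocks}\label{sec:equiv}

\subsection{Proof of Theorem~\ref{thm:main}}

An isomorphism $\La\cong\La'$ matches the orbits, the types and the three cases of Lemma~\ref{lem:shape}. Over a common ring $R$, it also matches $Z_O$, $I_O$, $Z_y$ and the map $\partial$. In Case (III), choose data $\psi_1,\psi_2,G$ for $\La$, and use the same data for $\La'$. Theorems~\ref{thm:End1} and \ref{thm:End2} then give an isomorphism $B\cong B'$ which respects the components at all vertices. The theorem follows from Proposition~\ref{prop:criterion}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

We use the following observation. Let $\La=W(\la_0+\Z\beta)$ and $\La'=W'(\la'_0+\Z\beta')$. Suppose that a linear map $\varphi\colon\h^*\to\h'^*$ has these properties:
\begin{itemize}
\item it is injective on the span of $\beta$ and the integral roots, and $\varphi(\beta)=\beta'$;
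\item it matches the positive integral roots up to positive scalars, and intertwines their reflections;
\item the weight $\la'_0-\varphi(\la_0)$ is fixed by $W'$.
\end{itemize}
By Lemma~\ref{lem:shape}, $\la\mapsto\varphi(\la-\la_0)+\la_0'$ is then an isomorphism of unoriented labeled graphs. It respects the orientations as soon as the positive odd roots correspond. In each case below this can be arranged without changing the positive even roots, and hence without changing the blocks.

(1). The even roots of $\D$ are $\pm2\delta,\pm2\ep_1,\pm2\ep_2$, and the odd roots are $\pm\delta\pm\ep_1\pm\ep_2$. The principal block is given by $\la_0=0$ and $\beta=\delta+\ep_1+\ep_2$. We take $\varphi$ to be the identity in these coordinates, and recall that $D(2|1;1)\cong\osp(4|2)$.

(2). After renaming the roots, we may assume that $2\delta$ and $2\ep_1$ are integral, and that $\la'_0=a\delta+b\ep_1+c\ep_2$ is orthogonal to $\beta'=\delta+\ep_1+\ep_2$. Here $a,b\in\Z$ and $c\notin\Z$. We have $a\ne b$, since otherwise the orthogonality would give $c=a$.

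Denote the standard basis of weights for $\gl(2|2)$ by $\bar\ep_i,\bar\delta_j$. Put $\la_0=-a\bar\ep_2+b\bar\delta_1$ and $\beta=\bar\ep_1-\bar\delta_2$. The weight $\la_0$ is integral, and it has atypicality one because $a\neq b$. Define $\varphi$ by
\[
\bar\ep_1-\bar\ep_2\mapsto2\delta,\qquad
\bar\delta_1-\bar\delta_2\mapsto2\ep_1,\qquad
\beta\mapsto\beta',\qquad
\bar\ep_1+\bar\ep_2\mapsto0 .
\]
It sends the roots $\bar\ep_i-\bar\delta_j$ to $\ep_2\pm\delta\pm\ep_1$, which we take as the positive odd roots of $\D$.

(3). The even roots of $F(3|1)$ are $\pm2\delta,\pm\ep_i,\pm\ep_i\pm\ep_j$, and the odd roots are $\pm\delta+\hf(\pm\ep_1\pm\ep_2\pm\ep_3)$. For $\la'_0=\frac k2(\ep_1-\ep_2)$ with $k$ odd, the positive integral roots are $2\delta,\ep_1,\ep_2,\ep_3,\ep_1\pm\ep_2$. Denote the standard basis for $\osp(4|4)$ by $\bar\ep_i,\delta_j$. Put $\la_0=k\delta_2$ and $\beta=\bar\ep_1+\delta_1$. Define $\varphi$ by
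\[
\bar\ep_1\mapsto\delta+\hf\ep_3,\qquad
\bar\ep_2\mapsto\delta-\hf\ep_3,\qquad
\delta_1\mapsto\hf(\ep_1+\ep_2),\qquad
\delta_2\mapsto\hf(\ep_1-\ep_2).
\]
It maps the positive even roots of $\osp(4|4)$ onto the roots just listed, and it maps the odd roots onto the odd roots. We pull back the positive system along $\varphi$.

(4). For the first algebra of each pair, the integral Weyl group is of type $B_m\times C_n$, $B_m\times D_n$ and $D_m\times D_n$, respectively. For the second it is of type $B_n\times C_m$, $D_n\times C_m$ and $D_n\times D_m$. We let $\varphi$ exchange the $\ep$'s with the $\delta$'s, and pull back the positive system. \qed

\begin{rem}
Part (1) of Corollary~\ref{cor:main} and Part (3) concern blocks in Case (III), and so they depend on Theorem~\ref{thm:End2}. Part (1) lifts to an equivalence of categories the fact that the tilting character formulae of \cite{CW17} for the principal block do not involve $\zeta$.
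\end{rem}

\begin{thebibliography}{CMW13}

\bibitem[AJS94]{AJS94} H.H.~Andersen, J.C.~Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

\bibitem[Br04]{Br04} J.~Brundan, \emph{Tilting modules for Lie superalgebras}, Comm. Algebra \textbf{32} (2004), 2251--2268.

\bibitem[BG19]{BG19} J.~Brundan and S.~Goodwin, \emph{Whittaker coinvariants for $\mathrm{GL}(m|n)$}, Adv. Math. \textbf{347} (2019); arXiv:1612.08152.

\bibitem[BLW17]{BLW17} J.~Brundan, I.~Losev and B.~Webster, \emph{Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int. Math. Res. Not. (2017); arXiv:1310.0349.

\bibitem[CCC21]{CCC21} C.-W.~Chen, S.-J.~Cheng and K.~Coulembier, \emph{Tilting modules for classical Lie superalgebras}, J. London Math. Soc. \textbf{103} (2021).

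\bibitem[CCL1]{CCL1} C.-W.~Chen, S.-J.~Cheng and L.~Luo, \emph{Blocks and characters of $D(2|1;\zeta)$-modules of non-integral weights}.

\bibitem[CCL2]{CCL2} C.-W.~Chen, S.-J.~Cheng and L.~Luo, \emph{Blocks and characters of $G(3)$-modules of non-integral weights}, arXiv:2012.00998.

\bibitem[CMW13]{CMW13} S.-J.~Cheng, V.~Mazorchuk and W.~Wang, \emph{Equivalence of blocks for the general linear Lie superalgebra}, Lett. Math. Phys. \textbf{103} (2013), 1313--1327.

\bibitem[CW17]{CW17} S.-J.~Cheng and W.~Wang, \emph{Character formulae in category $\mathcal O$ for exceptional Lie superalgebras $D(2|1;\zeta)$}, arXiv:1704.00846.

\bibitem[CW18]{CW18} S.-J.~Cheng and W.~Wang, \emph{Character formulae in category $\mathcal O$ for exceptional Lie superalgebra $G(3)$}, arXiv preprint, 2018.

\bibitem[Fi03]{Fi03} P.~Fiebig, \emph{Centers and translation functors for the category $\mathcal O$ over Kac--Moody algebras}, Math. Z. \textbf{243} (2003), 689--717.

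\bibitem[Fi08]{Fi08} P.~Fiebig, \emph{Sheaves on moment graphs and Verma flags}, Adv. Math. \textbf{217} (2008), 683--712.

\bibitem[Go02]{Go02} M.~Gorelik, \emph{Strongly typical representations of the basic classical Lie superalgebras}, J. Amer. Math. Soc. \textbf{15} (2002), 167--184.

\bibitem[Go04]{Go04} M.~Gorelik, \emph{The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. \textbf{11} (2004), 325--349.

\bibitem[MM12]{MM12} V.~Mazorchuk and V.~Miemietz, \emph{Serre functors for Lie algebras and superalgebras}, Ann. Inst. Fourier \textbf{62} (2012), 47--75.

\bibitem[Mu12]{Mu12} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Graduate Studies in Mathematics \textbf{131}, Amer. Math. Soc., 2012.

\bibitem[Ro08]{Ro08} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008), 119--158.

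\bibitem[So90]{So90} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\end{thebibliography}

\end{document}
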